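\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\begin{center}
{\Large\bf The Super-GUT CMSSM without Dimension-Five Proton Decay}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript

\vspace{0.6cm}
{\bf Abstract}
\end{center}

{\small
We study minimal supersymmetric SU(5) with soft terms that are universal at a scale $M_{in}\ge M_{GUT}$, keeping the general flavour structure of the Yukawa operators suppressed by one power of the Planck mass. Proton stability has been found to restrict such models to multi-TeV sfermions and small $\tan\beta$. At this order, the only known way to remove both baryon-number-violating dimension-five operators cancels the entire top Yukawa coupling of the colour triplet. We show that both operators vanish identically if the triplets couple to a single combination of the three ${\bf 10}$ multiplets, and that this is compatible with all quark and charged-lepton masses and with CKM mixing. We classify all solutions and determine the smallest Planck-scale correction to the up-type couplings that permits one. For representative GUT-scale masses it lies between 3.9\% and 4.3\% of the top Yukawa coupling. The cancellation is a tuning, but it survives radiative corrections and soft terms of the minimal supergravity form. Proton decay then places no limit on $\tan\beta$, the sparticle masses or the GUT phases, and $\tau(p\to K^+\bar\nu)\approx10^{37}\,(M_X/10^{16}~{\rm GeV})^4$~yrs.}

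\section{Introduction}

Exchange of colour-triplet Higgs multiplets generates the dimension-five operators $QQQL$ and $\bar U\bar E\bar U\bar D$~\cite{SYW}. These have long been a serious difficulty~\cite{GN,MP} for the minimal supersymmetric SU(5) grand unified theory (GUT)~\cite{DG}. Ellis, Evans, Mustafayev, Nagata and Olive~\cite{EEMNO} showed that the model survives with the boundary conditions of the constrained MSSM (CMSSM), imposed at or above the GUT scale. Their viable regions have squarks near 10~TeV, $\tan\beta\lesssim6$ and an adjoint self-coupling $\lambda'\lesssim10^{-4}$, with the GUT phases chosen to maximize the proton lifetime. The analysis was updated in~\cite{EENOV}. A CMSSM scan~\cite{EY} found $\tan\beta\lesssim15$, with most lifetimes within reach of JUNO and Hyper-Kamiokande. A scan with scalar masses below 30~TeV~\cite{BGU} found $\tau(p\to K^+\bar\nu)\le1.1\times10^{35}$~yrs.

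These limits depend on a choice of triplet Yukawa couplings. The Planck-suppressed operators needed to correct the relation $Y_d=Y_e$~\cite{EG} also change those couplings~\cite{Nath}, and could in principle decouple the triplets from matter~\cite{Dvali}. Bajc, Fileviez P\'erez and Senjanovi\'c~\cite{BFS} identified two obstacles at first order in $1/M_P$. The two down-type triplet couplings cannot both vanish if $Y_d\neq Y_e$, and removing the up-type ones means cancelling the large top Yukawa coupling.

The work closest to ours is that of Emmanuel-Costa and Wiesenfeldt~\cite{EW}. They noted the solution in which the top coupling is cancelled, which needs coefficients of order $M_P/M_{GUT}$. With coefficients of order one, they gave diagonal textures that remove one of the two contributions to nucleon decay and leave the other. Haba and Ota~\cite{HO} removed both, using operators of higher order in the adjoint field. Most recently, Ellis, Evans, Hor, Nagata and Olive~\cite{EEHNO} included all first-order Yukawa operators with a flavour-diagonal ansatz. They obtained substantial suppression by tuning the triplet couplings, including those of the top, and left the general flavour structure open.

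Here we find, for general flavour structure, all first-order Yukawa couplings for which both operators vanish. There are solutions in which neither the up-type nor the down-type triplet couplings are zero. They reproduce the charged-fermion masses and the CKM matrix, and cannot be reached with a diagonal ansatz. The correction they require in the up sector is more than twenty times smaller than in the known solution, and we show that it cannot be reduced further. The results are analytic, and the numbers quoted are evaluations of closed formulae.

Section~2 defines the model and its matching conditions. Section~3 classifies the couplings for which the operators vanish and shows that the zero is stable. In Section~4 we fit the fermion masses, find the minimal size of the Planck-scale couplings and return to the super-GUT CMSSM. Section~5 contains our conclusions. The group-theory factors and the dimension-six rates are derived in an Appendix.

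\section{The Super-GUT CMSSM with Planck-Scale Couplings}

\subsection{Fields and Higgs sector}

The matter fields are three ${\bf 10}$s, $\Psi_i=(Q_i,\bar U_i,\bar E_i)$, and three $\overline{\bf 5}$s, $\Phi_i=(\bar D_i,L_i)$. The Higgs fields are an adjoint $\Sigma$ and the pair $H=(H_C,H_u)$, $\bar H=(\bar H_C,H_d)$. We assume $R$-parity and take
\begin{equation}
W_H=\mu_\Sigma{\rm Tr}\,\Sigma^2+\tfrac16\lambda'\,{\rm Tr}\,\Sigma^3+\mu_H\bar HH+\lambda\bar H\Sigma H .
\end{equation}
The vacuum is $\langle\Sigma\rangle=V\,{\rm diag}(2,2,2,-3,-3)$ with $V=4\mu_\Sigma/\lambda'$. With the doublets tuned to be light, the heavy masses are $M_X=5g_5V$, $M_{H_C}=5\lambda V$ and $M_\Sigma=5\lambda'V/2$. Planck-scale effects are controlled by
\begin{equation}
\eta\equiv\frac{5V}{M_P}=\left(\frac{2}{g_5^2\lambda'}\right)^{1/3}\frac{M_G}{M_P},
\label{eta}
\end{equation}
where $M_P=2.4\times10^{18}$~GeV, and gauge coupling unification fixes $M_G\equiv(M_X^2M_\Sigma)^{1/3}$ near $10^{16}$~GeV.

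\subsection{Planck-suppressed Yukawa operators}

We use the abbreviations
\[
[\Psi_i\Psi_jH]=\tfrac14\epsilon_{\alpha\beta\gamma\delta\zeta}\Psi_i^{\alpha\beta}\Psi_j^{\gamma\delta}H^\zeta ,\qquad
[\Psi_i\Phi_j\bar H]=\sqrt2\,\Psi_i^{\alpha\beta}\Phi_{j\alpha}\bar H_\beta ,
\]
normalized so that their coefficients are MSSM Yukawa couplings. Through first order in $\Sigma/M_P$ the most general Yukawa superpotential is
\begin{align}
W_Y={}&Y_{10}^{ij}[\Psi_i\Psi_jH]+\frac{\kappa_1^{ij}}{M_P}[\Psi_i\Psi_j(\Sigma H)]+\frac{\kappa_2^{ij}}{M_P}[(\Sigma\Psi_i)\Psi_jH]\nonumber\\
&+Y_5^{ij}[\Psi_i\Phi_j\bar H]+\frac{\kappa_3^{ij}}{M_P}[\Psi_i\Phi_j(\bar H\Sigma)]+\frac{\kappa_4^{ij}}{M_P}[\Psi_i(\Phi_j\Sigma)\bar H].
\label{WY}
\end{align}
Here $(\Sigma\Psi)^{\alpha\beta}=\Sigma^\alpha{}_\rho\Psi^{\rho\beta}+\Sigma^\beta{}_\rho\Psi^{\alpha\rho}$. The matrices $Y_{10}$ and $\kappa_1$ are symmetric and $\kappa_2$ is antisymmetric. As in~\cite{EEMNO,EW,EEHNO}, we omit the contact term $\Psi\Psi\Psi\Phi/M_P$ and operators of higher order. Neither is generated in the superpotential by loops.

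\subsection{Soft supersymmetry breaking}

At $M_{in}$ the scalar masses, the gaugino mass and the trilinear coefficients are $m_0$, $m_{1/2}$ and $A_0$. Each holomorphic soft term is obtained by replacing a superpotential coupling $y$ with the spurion $y(1-A_y\vartheta^2)$, where $\vartheta$ is the superspace coordinate. For $\mu_\Sigma$ the coefficient is called $B_\Sigma$.

The $\kappa_i$ have a soft coefficient $A_\kappa$ of their own, which the CMSSM conditions leave unspecified. We take
\begin{equation}
A_\kappa=2A_0-B_\Sigma\qquad{\rm at}\ M_{in}.
\label{Akappa}
\end{equation}
This is automatic in minimal supergravity, where a superpotential term of degree $k$ has the coefficient $A_0+(k-3)m_0$~\cite{HLW}.

\subsection{Matching at the GUT scale}

After SU(5) breaking, with colour indices suppressed,
\begin{align}
W_Y&=Y_u^{ij}(Q_i\cdot H_u)\bar U_j-Y_d^{ij}(Q_i\cdot H_d)\bar D_j-Y_e^{ij}\bar E_i(L_j\cdot H_d)+JH_C+\bar J\bar H_C,\nonumber\\
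J&=-\tfrac12Y_{qq}^{ij}\,Q_i\cdot Q_j+Y_{ue}^{ij}\bar U_i\bar E_j,\qquad
\bar J=Y_{ql}^{ij}\,Q_i\cdot L_j-Y_{ud}^{ij}\bar U_i\bar D_j .
\label{WJ}
\end{align}
In all seven matrices the first index labels a ${\bf 10}$. The Appendix gives
\begin{equation}
\begin{aligned}
Y_u&=Y_{10}-\tfrac35\eta\kappa_1-\tfrac12\eta\kappa_2,\qquad & Y_d&=Y_5-\tfrac35\eta\kappa_3+\tfrac25\eta\kappa_4,\\
Y_{qq}&=Y_{10}+\tfrac25\eta\kappa_1, & Y_e&=Y_5-\tfrac35\eta\kappa_3-\tfrac35\eta\kappa_4,\\
Y_{ue}&=Y_{10}+\tfrac25\eta\kappa_1+\eta\kappa_2, & Y_{ql}&=Y_5+\tfrac25\eta\kappa_3-\tfrac35\eta\kappa_4,\\
& & Y_{ud}&=Y_5+\tfrac25\eta\kappa_3+\tfrac25\eta\kappa_4 .
\end{aligned}
\label{match}
\end{equation}
These imply the known relations~\cite{BFS,EW}\footnote{Eq.~(38) of~\cite{EEHNO} assigns different symmetric parts to $Y_{qq}$ and $Y_{ue}$. We find equal ones, in agreement with~\cite{BFS,EW}.}
\begin{equation}
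Y_{qq}=Y_{qq}^T,\qquad Y_{ue}=Y_{qq}-(Y_u-Y_u^T),\qquad Y_{ud}-Y_{ql}=Y_d-Y_e .
\label{sum}
\end{equation}
There are no further constraints. Any seven matrices obeying (\ref{sum}) are obtained from
\begin{gather}
\eta\kappa_1=Y_{qq}-\tfrac12(Y_u+Y_u^T),\qquad \eta\kappa_2=Y_u^T-Y_u,\qquad Y_{10}=Y_{qq}-\tfrac25\eta\kappa_1,\nonumber\\
\eta\kappa_3=Y_{ud}-Y_d,\qquad \eta\kappa_4=Y_d-Y_e,\qquad Y_5=\tfrac35Y_{ud}+\tfrac25Y_e .
\label{inv}
\end{gather}

As in~\cite{EEMNO}, the Yukawa couplings are matched at tree level. We write $y_f$ for the GUT-scale singular values, and $\|\cdot\|$ for the largest singular value of a matrix. The existence of our solutions relies only on the ordering
\begin{equation}
0<y_e<y_d<y_s<y_\mu<\min(y_b,y_\tau).
\label{order}
\end{equation}
For illustration we use rounded values typical of MSSM running without large threshold corrections (see, e.g.,~\cite{running}):
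\begin{gather}
\frac{y_b}{y_\tau}=0.73,\quad \frac{y_s}{y_b}=0.019,\quad \frac{y_d}{y_s}=0.051,\quad \frac{y_\mu}{y_\tau}=0.059,\quad \frac{y_e}{y_\mu}=0.0048,\nonumber\\
y_t=0.5,\quad \frac{y_c}{y_t}=0.0025,\quad |V_{ts}|=0.039,\quad |V_{td}|=0.008 .
\label{inputs}
\end{gather}
At moderate $\tan\beta$, $y_\tau\simeq0.007\tan\beta$.

\section{Proton Decay and GUT-Scale Flavour}

\subsection{Conditions for vanishing operators}

Eliminating the triplets from (\ref{WJ}) gives $-J\bar J/M_{H_C}$. Its baryon-number-violating part is
\begin{equation}
W_{\Delta B}=\frac{\epsilon_{abc}}{M_{H_C}}\left[\tfrac12Y_{qq}^{ij}Y_{ql}^{kl}\,(Q_i^a\cdot Q_j^b)(Q_k^c\cdot L_l)+Y_{ue}^{ij}Y_{ud}^{kl}\,\bar U_i^a\bar E_j\bar U_k^b\bar D_l^c\right].
\label{W5}
\end{equation}
Because superfields commute, colour antisymmetry forces each operator to involve more than one generation~\cite{DRW}. We need the exact form of this statement.

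The second operator in (\ref{W5}) is antisymmetric in $i$ and $k$. Writing $Q=(u,d)$ and $L=(\nu,e)$, the first term in the bracket, contracted with $\epsilon_{abc}$, is
\begin{equation}
Y_{qq}^{ij}Y_{ql}^{kl}\,\epsilon_{abc}\,u_i^ad_j^b\,(u_k^ce_l-d_k^c\nu_l).
\end{equation}
The charged-lepton term is antisymmetric in $i$ and $k$, and the neutrino term is its SU(2) partner. In both operators the monomials with $i<k$ are linearly independent. Hence $W_{\Delta B}$ vanishes if and only if
\begin{equation}
X^{ij}Z^{kl}=X^{kj}Z^{il}\quad\text{for all }i,j,k,l,
\label{minor}
\end{equation}
both for $(X,Z)=(Y_{qq},Y_{ql})$ and for $(X,Z)=(Y_{ue},Y_{ud})$.

Equation~(\ref{minor}) says that every column of $X$ is parallel to every column of $Z$. It holds precisely when one of the matrices is zero, or when both have rank one and the same column space. We now combine this with (\ref{sum}).

Suppose first that $Y_{qq}=0$. Then $Y_{ue}$ is antisymmetric and cannot have rank one, so either $Y_{ue}=0$ or $Y_{ud}=0$.

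Suppose instead that $Y_{qq}\ne0$. Then $Y_{ue}\neq0$, since its symmetric part is $Y_{qq}$. The matrices $Y_{ql}$ and $Y_{ud}$ cannot both vanish, because $Y_d\ne Y_e$. If $Y_{ql}\ne0$, the symmetric matrix $Y_{qq}$ has rank one, so $Y_{qq}=y\,nn^T$ for a unit vector $n$. If $Y_{ud}\neq0$, then $Y_{ue}=pq^T$ for some vectors $p$ and $q$. If both are nonzero, then $(p^T\xi)(q^T\xi)=y(n^T\xi)^2$ for all $\xi$. Unique factorization makes $p$ and $q$ proportional to $n$, and so $Y_{ue}=Y_{qq}$.

{\it The complete set of solutions of $W_{\Delta B}=0$ therefore consists of four classes:}
\begin{equation}
\begin{array}{ll}
{\rm 0:}& Y_{qq}=0,\ \text{with }Y_{ue}=0\text{ or }Y_{ud}=0;\\[3pt]
{\rm A:}& Y_{qq}=Y_{ue}=y\,nn^T,\quad Y_{ql}=nw^T,\quad Y_{ud}=nz^T;\\[3pt]
{\rm B:}& Y_{qq}=y\,nn^T,\quad Y_{ql}=nw^T,\quad Y_{ud}=0;\\[3pt]
{\rm C:}& Y_{ue}=nq^T,\quad Y_{ud}=nz^T,\quad Y_{ql}=0,
\end{array}
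\label{classes}
\end{equation}
each subject to (\ref{sum}). Class 0 contains the solution of~\cite{EW} in which the top coupling is cancelled.

Define the projectors $\Pi=nn^\dagger$ and $P=1-\Pi$. In each of the classes A, B and C,
\begin{equation}
PY_d=PY_e,\qquad\text{and}\qquad PY_{qq}=0\ \text{ or }\ PY_{ue}=0 .
\label{common}
\end{equation}
Thus $Y_d-Y_e$ has rank one. If $Y_d$ and $Y_e$ are diagonal in the same basis, as in~\cite{BGU,EW,EEHNO}, this would require two down-type quarks to be degenerate with charged leptons. A diagonal ansatz can therefore reach only class 0.

\subsection{Radiative corrections and soft terms}

With $R$-parity, the two operators in (\ref{W5}) are the only dimension-five operators that violate baryon number~\cite{SYW}. The superpotential is not renormalized in perturbation theory~\cite{NR}. At leading order in the heavy masses, the superpotential of the light fields follows from setting the derivatives of $W$ with respect to the heavy fields to zero, whatever the K\"ahler potential~\cite{BGS}.

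Loops and K\"ahler corrections therefore change (\ref{W5}) only through wave-function factors. A polynomial that vanishes identically still vanishes after any linear redefinition of the fields. So $W_{\Delta B}=0$ holds at all scales and to all loop orders.

The argument extends to soft terms when the couplings at $M_{in}$ are treated as spurions~\cite{AGLR}. The scalar masses, and all running below $M_{in}$, reside in $\vartheta$-dependent wave-function factors. These shift $\langle\Sigma\rangle$ by a relative amount ${\cal O}(M_{\rm SUSY}/M_\Sigma)$~\cite{HLW}, which is about $10^{-9}$ or less here. To this accuracy, $V=4\mu_\Sigma/\lambda'$ becomes $V[1+(A_0-B_\Sigma)\vartheta^2]$. Using (\ref{Akappa}),
\begin{equation}
\eta\kappa_i\ \to\ \eta\kappa_i\left[1+(A_0-B_\Sigma-A_\kappa)\vartheta^2\right]=\eta\kappa_i\,(1-A_0\vartheta^2).
\end{equation}
All seven matrices in (\ref{match}) then acquire the same factor $1-A_0\vartheta^2$, and (\ref{minor}) holds as an identity between spurions. The four-scalar soft operators vanish along with the supersymmetric ones.\footnote{Without (\ref{Akappa}) the four-scalar operators would survive, and would induce nucleon decay through two-loop dressing.}

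No operator remains to be dressed by a wino, Higgsino or gluino. This conclusion is independent of the sparticle masses and mixings.

\section{Results}

\subsection{Quark and lepton masses}

We must decide whether $PY_d=PY_e$ is compatible with the observed masses. Let $\sigma_1\le\sigma_2$ be the nonzero singular values of $PY_d$. Their squares are the eigenvalues of the restriction of $Y_dY_d^\dagger$ to the plane orthogonal to $n$, and by (\ref{common}) also those of the restriction of $Y_eY_e^\dagger$.

Cauchy's interlacing theorem~\cite{HJ} states that the eigenvalues of such a restriction separate those of the full Hermitian matrix. Therefore
\begin{equation}
y_d\le\sigma_1\le y_s\le\sigma_2\le y_b,\qquad y_e\le\sigma_1\le y_\mu\le\sigma_2\le y_\tau .
\label{inter}
\end{equation}
The first chain holds for every $n$. Given (\ref{order}), the second reduces to
\begin{equation}
y_\mu\le\|PY_d\|\le y_\tau .
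\label{window}
\end{equation}

{\it Condition (\ref{window}) is also sufficient.} To see this, let $v_0,v_1,v_2$ be orthonormal eigenvectors of $G=Y_d^\dagger PY_d$. Their eigenvalues $\sigma_0^2=0$, $\sigma_1^2$ and $\sigma_2^2$ are distinct, because $0<\sigma_1\le y_s<y_\mu\le\sigma_2$. Set
\begin{equation}
Y_e=PY_d+n\,r^\dagger,\qquad r=r_0v_0+r_1v_1+r_2v_2,
\label{Ye}
\end{equation}
with
\begin{gather}
r_0=\frac{y_ey_\mu y_\tau}{\sigma_1\sigma_2},\qquad
r_1^2=\frac{(\sigma_1^2-y_e^2)(y_\mu^2-\sigma_1^2)(y_\tau^2-\sigma_1^2)}{\sigma_1^2(\sigma_2^2-\sigma_1^2)},\nonumber\\
r_2^2=\frac{(\sigma_2^2-y_e^2)(\sigma_2^2-y_\mu^2)(y_\tau^2-\sigma_2^2)}{\sigma_2^2(\sigma_2^2-\sigma_1^2)} .
\label{r}
\end{gather}
The right-hand sides are non-negative by (\ref{inter}), and we take $r_k\geq0$. Since $Y_e^\dagger Y_e=G+rr^\dagger$,
\begin{equation}
\det(x-Y_e^\dagger Y_e)=\prod_k(x-\sigma_k^2)-\sum_kr_k^2\prod_{j\ne k}(x-\sigma_j^2).
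\end{equation}
By (\ref{r}), this monic cubic agrees with $(x-y_e^2)(x-y_\mu^2)(x-y_\tau^2)$ at the three points $x=\sigma_k^2$. The two polynomials are therefore equal, and $Y_e$ has the required singular values.

The quark sector imposes no further condition. In the basis $Y_d={\rm diag}(y_d,y_s,y_b)$ we choose
\begin{equation}
Y_u=V_{\rm CKM}^T\,{\rm diag}(y_ue^{i\phi_1},y_ce^{i\phi_2},y_te^{i\phi_3})\,V_{\rm CKM},
\label{Yu}
\end{equation}
with arbitrary GUT phases $\phi_i$, and
\begin{equation}
Y_{qq}=Y_{ue}=y\,nn^T,\qquad Y_{ql}=\Pi Y_e,\qquad Y_{ud}=\Pi Y_d .
\label{sol}
\end{equation}
These matrices obey (\ref{sum}) and lie in class A. By (\ref{inv}) they arise from
\begin{equation}
\eta\kappa_1=y\,nn^T-Y_u,\qquad\kappa_2=0,\qquad\eta\kappa_3=-PY_d,\qquad\eta\kappa_4=Y_d-Y_e .
\label{kappas}
\end{equation}
{\it For every $n$ obeying (\ref{window}) and every $y$, this model reproduces all nine charged-fermion masses and the CKM matrix, and has $W_{\Delta B}=0$.}

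An explicit family is given by $n=(0,\sin\theta,\cos\theta)^T$. For it, $\sigma_1=y_d$ and
\begin{equation}
\sigma_2^2\equiv\sigma^2=y_s^2\cos^2\theta+y_b^2\sin^2\theta .
\label{sigma}
\end{equation}
As $\theta$ varies, $\sigma$ runs from $y_s$ to $y_b$, so (\ref{window}) can always be met. Take as bases
\begin{align*}
\text{rows:}\quad&(1,0,0),\quad(0,-\cos\theta,\sin\theta),\quad n;\\
\text{columns:}\quad&(1,0,0),\quad(0,-y_s\cos\theta,y_b\sin\theta)/\sigma,\quad(0,y_b\sin\theta,y_s\cos\theta)/\sigma .
\end{align*}
The column vectors are $v_1$, $v_2$ and $v_0$. Then
\begin{equation}
Y_d=\begin{pmatrix}y_d&0&0\\0&\sigma&0\\0&z_2&z_0\end{pmatrix},\qquad
Y_e=\begin{pmatrix}y_d&0&0\\0&\sigma&0\\r_1&r_2&r_0\end{pmatrix},
\label{explicit}
\end{equation}
where $z_0=y_sy_b/\sigma$ and $z_2=(y_b^2-y_s^2)\sin\theta\cos\theta/\sigma$. The two matrices differ only in the last row.

The mechanism can be read from the superpotential. With $\Psi_n=n_i\Psi_i$ and $\hat\Sigma=\Sigma-2V$, Eq.~(\ref{WY}) becomes
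\begin{align}
W_Y={}&y[\Psi_n\Psi_nH]+(n^\dagger Y_d)_j[\Psi_n\Phi_j\bar H]+\frac{(n^\dagger\kappa_4)_j}{M_P}[\Psi_n(\Phi_j\hat\Sigma)\bar H]\nonumber\\
&+\frac{\kappa_1^{ij}}{M_P}[\Psi_i\Psi_j(\hat\Sigma H)]+\frac{\kappa_3^{ij}}{M_P}[\Psi_i\Phi_j(\bar H\hat\Sigma)].
\label{mech}
\end{align}
Since $\langle\hat\Sigma\rangle$ annihilates the triplets, they couple only to $\Psi_n$. This is the decoupling idea of~\cite{Dvali}, applied to two of the three ${\bf 10}$s. Colour antisymmetry takes care of the third.

\subsection{The size of the Planck-scale couplings}

The obstacle in the up sector is measured by
\begin{equation}
\Delta_u=\max\left(\|Y_{qq}-Y_u\|,\ \|Y_{ue}-Y_u\|\right).
\end{equation}
This vanishes in the renormalizable theory, and equals $\eta\|\kappa_1\|$ when $\kappa_2=0$. Class 0 has $\Delta_u\ge\|Y_u\|=y_t$. In the other classes, multiplying by $P$ and using (\ref{common}) gives $\Delta_u\ge\|PY_u\|$.

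The latter bound can be attained. In a basis where $n=(0,0,1)^T$, changing $y$ in (\ref{sol}) alters only the 33 entry of $Y_u-y\,nn^T$. Parrott's theorem~\cite{Parrott} states that the least norm of a matrix with one free corner block is the larger of two norms: that of the fully specified rows and that of the fully specified columns. For the symmetric matrix (\ref{Yu}), both equal $\|PY_u\|$. {\it The minimum over all solutions of $W_{\Delta B}=0$ is therefore}
\begin{equation}
\Delta_u^{\min}=\min\left\{\|PY_u\|\ :\ y_\mu\le\|PY_d\|\le y_\tau\right\},
\label{opt}
\end{equation}
where the minimum is taken over $n$. It depends only on the fermion masses and the CKM matrix.

We now bracket (\ref{opt}). In the basis where $Y_d$ is diagonal, the top and bottom directions are $t=(V_{td},V_{ts},V_{tb})^T$ and $b=(0,0,1)^T$. Define angles in $[0,\pi/2]$ by $\cos\theta_t=|t^\dagger n|$, $\cos\theta_b=|b^\dagger n|$ and $\cos\theta_{tb}=|V_{tb}|$. From $Y_dY_d^\dagger\le y_s^2+(y_b^2-y_s^2)bb^\dagger$ we have
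\[
\|PY_d\|^2\le y_s^2+(y_b^2-y_s^2)\sin^2\theta_b .
\]
Condition (\ref{window}) thus requires
\begin{equation}
\theta_b\ge\theta_*,\qquad\sin^2\theta_*=\frac{y_\mu^2-y_s^2}{y_b^2-y_s^2}.
\end{equation}
The triangle inequality for angles between complex lines gives $\theta_t\ge\theta_*-\theta_{tb}$. Also, $Y_uY_u^\dagger\ge y_t^2\,tt^\dagger$ gives $\|PY_u\|\ge y_t\sin\theta_t$. Every solution therefore obeys
\begin{equation}
\Delta_u\ge y_t\sin(\theta_*-\theta_{tb}).
\label{lower}
\end{equation}

For an upper bound, rephase the fields so that $V_{ts}$ and $V_{tb}$ are positive, and take the family (\ref{sigma}) with $y=y_te^{i\phi_3}$. Then $t^\dagger n$ is real. In a suitable orthonormal basis, $tt^T-nn^T$ is a real symmetric matrix with nonzero eigenvalues $\pm\sin\theta_t$. The rest of (\ref{Yu}) has norm $y_c$, so
\begin{equation}
\Delta_u\le y_t\sin\theta_t+y_c,\qquad\cos\theta_t=V_{ts}\sin\theta+V_{tb}\cos\theta .
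\label{upper}
\end{equation}

The inputs (\ref{inputs}) give $\theta_*=0.0787$ and $\theta_{tb}=0.0398$. At $\theta=\theta_*$ they give $\sin\theta_t=0.0404$. Hence
\begin{equation}
0.039\lesssim\Delta_u^{\min}/y_t\lesssim0.043 .
\label{main}
\end{equation}
This is a factor of at least 23 below class 0. The precise value depends on supersymmetric threshold corrections, mainly through $y_\mu/y_b$. Since (\ref{lower}) is positive, the down-type operators $\kappa_3$ and $\kappa_4$, which are the Yukawa operators discussed in~\cite{EEMNO}, cannot give an exact zero by themselves.

The down-type coefficients follow from (\ref{kappas}) and (\ref{explicit}):
\begin{equation}
\eta\|\kappa_3\|=\sigma,\qquad\eta\|\kappa_4\|=\sqrt{r_1^2+(r_2-z_2)^2+(r_0-z_0)^2}.
\end{equation}
Table~\ref{tab1} lists three members of the family. A slightly larger $\theta$ raises $\kappa_1$ and lowers $\kappa_4$. For comparison, any fit to the masses needs $\eta\|\kappa_4\|\ge|y_\tau-y_b|=0.27\,y_\tau$, whether or not it suppresses proton decay.

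\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
\hline\hline
$\sigma/y_\mu$&1&1.5&2\\
\hline
$\sin\theta$&0.079&0.120&0.161\\
$(r_0,r_1,r_2)/y_\tau$&$(0.40,0.92,0)$&$(0.27,0.61,0.74)$&$(0.20,0.46,0.86)$\\
$(z_0,z_2)/y_\tau$&$(0.17,0.71)$&$(0.11,0.72)$&$(0.09,0.72)$\\
$\eta\|\kappa_1\|/y_t$&$\le0.043$&$\le0.084$&$\le0.125$\\
$\eta\|\kappa_3\|/y_\tau$&0.059&0.089&0.118\\
$\eta\|\kappa_4\|/y_\tau$&1.18&0.63&0.49\\
\hline\hline
\end{tabular}
\caption{\it Three class A solutions for the inputs (\ref{inputs}).}
\label{tab1}
\end{table}

\subsection{CMSSM and super-GUT CMSSM}

When $W_{\Delta B}=0$, nucleon decay proceeds through dimension-six operators, whose tree-level coefficients do not involve the sparticle spectrum. For the family (\ref{explicit}), the Appendix gives
\begin{equation}
\tau(p\to K^+\bar\nu)\simeq9\times10^{36}~{\rm yrs}\times\left(\frac{M_X}{10^{16}~{\rm GeV}}\right)^4\left(\frac{0.7}{g_5}\right)^4\left(\frac{2.5}{A_R}\right)^2,
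\label{tau}
\end{equation}
where $A_R$ is the renormalization factor of the operator. This is far above the limit of $6.6\times10^{33}$~yrs used in~\cite{EEMNO}. The $p\to\pi^0e^+$ width is at most about its conventional value, so the limit of $2.4\times10^{34}$~yrs~\cite{SK} is satisfied for $M_X\gtrsim10^{16}$~GeV.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
\hline\hline
$\lambda'$&$10^{-4}$&$10^{-3}$&$10^{-2}$\\
\hline
$\eta$&0.14&0.067&0.031\\
$M_X$ [GeV]&$2.4\times10^{17}$&$1.1\times10^{17}$&$5.2\times10^{16}$\\
$\|\kappa_1\|$&$\le0.30$&$\le0.63$&$\le1.4$\\
$\|\kappa_4\|$&0.31&0.66&1.4\\
$\tau(p\to K^+\bar\nu)$ [yrs]&$3\times10^{42}$&$1\times10^{41}$&$6\times10^{39}$\\
\hline
$\|\kappa_1\|$ in class 0, with $\kappa_2=0$&3.5&7.5&16\\
Limit on $\tan\beta$ in~\cite{EEMNO}&6.5&3.6&not quoted\\
\hline\hline
\end{tabular}
\caption{\it The solution with $\sigma=1.5\,y_\mu$ at $\tan\beta\simeq10$ ($y_\tau=0.07$), for $g_5=0.7$ and $M_G=10^{16}$~GeV. The last row refers to the coannihilation strip of~\cite{EEMNO} with $M_{in}=10^{17}$~GeV, $m_{1/2}=4$~TeV, $m_0=10$~TeV and $A_0=-4.2\,m_0$.}
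\label{tab2}
\end{table}

Table~\ref{tab2} shows the coefficients needed at $\tan\beta\simeq10$. For $\lambda'=10^{-3}$, Ref.~\cite{EEMNO} found that proton stability forces $\tan\beta\lesssim3.6$ on its reference strip, where the Higgs boson is too light. Here $\tan\beta\simeq10$ is consistent with proton stability at the same $\lambda'$, with all $\|\kappa_i\|<1$.

At larger $\tan\beta$ the cancellation is still exact, but $\kappa_4$ grows with $y_\tau$. Take $y_\tau=0.3$, corresponding to $\tan\beta$ near 35, and keep the ratios (\ref{inputs}). For $\lambda'=10^{-4}$, the last column of Table~\ref{tab1} then gives $\|\kappa_1\|\le0.44$ and $\|\kappa_4\|\simeq1.0$.

The triplet also need not be heavy. For the solutions in Table~\ref{tab1}, its dimension-six operators are weaker than those of a gauge boson of mass $80M_{H_C}$. The range $3.5\times10^{14}$--$3.6\times10^{15}$~GeV, inferred from gauge coupling unification with TeV-scale sparticles and used in~\cite{MP} to exclude the model, is therefore allowed. The gauge-kinetic operator used in~\cite{EEMNO} to raise $M_{H_C}$ is no longer needed for proton stability.

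For $M_{in}=M_{GUT}$, the tree-level MSSM boundary conditions are exactly those of the CMSSM, with trilinear terms $A_0Y_{u,d,e}$. The predictions for the Higgs mass and the relic density are unchanged, and the proton decay constraint on the $(m_{1/2},m_0)$ plane disappears.

For $M_{in}>M_{GUT}$ that constraint also disappears, but the running above the GUT scale now involves $Y_{10}=Y_u+\frac35\eta\kappa_1$ and $Y_5=\frac35\Pi Y_d+\frac25Y_e$. The first differs from $Y_u$ by less than $0.08\,y_t$ in Table~\ref{tab1}. The second is not aligned with $Y_d$ or $Y_e$, and induces sfermion mixing that grows as $\tan^2\beta$. We have not recomputed the narrow coannihilation strips or the flavour observables for this case.

\section{Discussion}

Minimal supersymmetric SU(5) can be free of dimension-five nucleon decay with no new fields and no operators beyond first order in $\Sigma/M_P$. Equation~(\ref{classes}) lists all the ways in which this can happen. Unless the top coupling of the triplet is cancelled, $Y_d-Y_e$ must have rank one, and the observed masses allow this. The smallest possible up-type correction is given by (\ref{opt}), and is about 4\% of $y_t$.

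The limits on $\tan\beta$, $\lambda'$ and the sfermion masses in~\cite{EEMNO,EENOV,EY}, and the upper limits on the lifetime in~\cite{EY,BGU}, thus depend on the flavour structure assumed in those works. They do not hold in the general first-order theory, even when its coefficients are of order one or smaller.

The cancellation is a tuning. The term $2V$ in $\hat\Sigma$ relates renormalizable couplings to Planck-suppressed ones, and we know of no symmetry that enforces this relation or the rank-one structure. The dimension-five operators reappear linearly in any departure from (\ref{mech}). Like the doublet--triplet tuning, the relation is stable under radiative corrections. We have also assumed, as earlier analyses do, that the contact term $\Psi\Psi\Psi\Phi/M_P$ and higher operators are absent. Deriving (\ref{mech}) from a theory of flavour remains an open problem.

A $p\to K^+\bar\nu$ signal at JUNO, DUNE or Hyper-Kamiokande would exclude the solutions in Table~\ref{tab1}. A null result would leave them intact, whatever the sparticle masses turn out to be.

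\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first derive (\ref{match}). The relevant products are
\begin{align*}
{\bf 10}\otimes{\bf 10}&=\overline{\bf 5}_S\oplus\overline{\bf 45}_A\oplus\overline{\bf 50}_S,\\
{\bf 10}\otimes\overline{\bf 5}&={\bf 5}\oplus{\bf 45},\\
{\bf 24}\otimes{\bf 5}&={\bf 5}\oplus{\bf 45}\oplus{\bf 70}.
\end{align*}
There are thus two up-type operators, one symmetric and one antisymmetric in flavour, and two down-type operators. In components,
\begin{align}
2[\Psi_i\Psi_jH]&=(Q_i\cdot H_u)\bar U_j+(Q_j\cdot H_u)\bar U_i-(Q_i\cdot Q_j)H_C+(\bar U_i\bar E_j+\bar U_j\bar E_i)H_C,\nonumber\\
[\Psi_i\Phi_j\bar H]&=-(Q_i\cdot H_d)\bar D_j-\bar E_i(L_j\cdot H_d)+(Q_i\cdot L_j)\bar H_C-\bar U_i\bar D_j\bar H_C .
\end{align}
An insertion of $\langle\Sigma\rangle$ multiplies $H_C$, $\bar H_C$ and $\bar D$ by $2V$, and $H_u$, $H_d$ and $L$ by $-3V$. With $V/M_P=\eta/5$, this gives the $\kappa_1$, $\kappa_3$ and $\kappa_4$ terms.

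In $\Sigma\Psi$, the fields $Q$, $\bar U$ and $\bar E$ are multiplied by $-V$, $4V$ and $-6V$. The antisymmetric matrix $\kappa_2$ therefore contributes, in units of $V/M_P$,
\[
\tfrac12(-\kappa_2+4\kappa_2^T)=-\tfrac52\kappa_2\ \text{ to }Y_u,\qquad
\tfrac12(4\kappa_2-6\kappa_2^T)=5\kappa_2\ \text{ to }Y_{ue},
\]
and nothing to $Y_{qq}$.

Next we consider gauge-boson exchange. It generates the K\"ahler operators $(\bar U_i^\dagger Q_i)(\bar D_j^\dagger L_j)$ and $(\bar U_i^\dagger Q_i)(\bar E_j^\dagger Q_j)$, with strength $g_5^2/M_X^2$ (see, e.g.,~\cite{EENOV}). In the basis of (\ref{Yu}), $Q_i$ and $\bar D_i$ contain the $i$th down-type mass eigenstate. The up-quark component of $\bar U_i$ has modulus $|V_{ui}|$.

The operators $(us)_R(d_L\nu_2)$ and $(ud)_R(s_L\nu_1)$ therefore carry factors $|V_{ud}|$ and $|V_{us}|$, where $\nu_j$ is the neutrino in $\Phi_j$. They do not interfere. The sum over neutrinos is independent of $Y_e$, as is known for symmetric $Y_u$~\cite{FP}, and
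\begin{equation}
\Gamma(p\to K^+\bar\nu)=\frac{m_p}{32\pi}\left(1-\frac{m_K^2}{m_p^2}\right)^2\frac{g_5^4A_R^2}{M_X^4}\left(|V_{ud}|^2W_1^2+|V_{us}|^2W_2^2\right).
\end{equation}
We use the lattice values~\cite{ASS} adopted in~\cite{EEMNO},
\[
W_1=\langle K^+|(us)_Rd_L|p\rangle=-0.054~{\rm GeV}^2,\qquad W_2=\langle K^+|(ud)_Rs_L|p\rangle=-0.093~{\rm GeV}^2 .
\]
The kinematic prefactor is $4.9\times10^{-3}$~GeV and the last bracket is $3.2\times10^{-3}~{\rm GeV}^4$, which gives (\ref{tau}).

For $p\to\pi^0\ell^+$, unitarity of the lepton rotations bounds the flavour factors of the two chiral amplitudes by $1$ and $1+|V_{ud}|$. The conventional values for $\ell=e$ are $1$ and $1+|V_{ud}|^2$. The width therefore exceeds the conventional $\pi^0e^+$ width by at most about 2\%.

Finally, triplet exchange generates the K\"ahler term $(|J|^2+|\bar J|^2)/M_{H_C}^2$. In the family (\ref{sigma}), $n_1=0$ and the first column of $\Pi Y_d$ vanishes. The triplets then have no coupling to the $d$ quark of either chirality at the matching scale. They contribute at tree level to $p\to K^0\ell^+$, but not to $p\to K^+\bar\nu$ or the pion modes.

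The up-quark component of $\Psi_n$ obeys $|n_u|\le|V_{us}|\sin\theta+|V_{ub}|\lesssim0.04$ for the solutions in Table~\ref{tab1}. The two $(us)(u\ell)$ operators have coefficients no larger than
\begin{equation}
\frac{y_t^2|n_u|^2\sin\theta}{M_{H_C}^2}\qquad\text{and}\qquad\frac{y_\tau y_s|n_u|^2\sin\theta}{M_{H_C}^2}.
\end{equation}
Both are below $7\times10^{-5}/M_{H_C}^2$, which is less than $g_5^2/(80M_{H_C})^2$ for $g_5=0.7$.

\end{document}
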